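\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\de}[1]{\,\mathrm{d}#1}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Superexponential reaction vs unequal diffusion]{Superexponential reaction versus unequal diffusion:\\ the sharp threshold for ignition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
\[
\partial_t u-a\Delta u=-F(u,v),\qquad \partial_t v-b\Delta v=F(u,v),
\]
with $F\geq0$ and $0<a<b$. In $\R^N$, the bound $F\leq K\exp(Kv^\beta)$ guarantees global existence for all bounded nonnegative data if and only if either $\beta<b/(b-a)$, or $\beta=b/(b-a)$ and $b/a\leq1+2/N$. In every other case we construct a smooth $F\leq u\exp(v^\beta)$ and a solution which becomes unbounded in finite time. This answers a question left open by Herrero, Lacey and Vel\'azquez. The same exponent is critical for the Neumann problem.
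\end{abstract}

\maketitle

\section{Introduction}

A fuel of density $u\geq0$, which diffuses and is converted into heat $v\geq0$, is described by the parabolic system
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t u-a\Delta u=-F(u,v)\\
\partial_t v-b\Delta v=F(u,v)
\end{cases}
\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $a,b>0$, and $\Omega$ is either $\R^N$, $N\geq1$, or a smooth bounded domain with homogeneous Neumann conditions. The initial data $u_0,v_0$ are bounded and nonnegative, and we always assume that
\[
F:[0,\infty)^2\to[0,\infty)\text{ is locally Lipschitz continuous},\qquad F(0,v)=0.
\]
There is then a unique maximal solution, bounded on compact subintervals of $[0,T)$ and classical for $t>0$. It satisfies $0\leq u\leq\|u_0\|_\infty$ and $v\geq0$, and $T$ is finite only if $v$ is unbounded. Two reaction rates have guided the theory:
\begin{itemize}
\item $F=uv^m$, which models \emph{autocatalysis};
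\item $F=ue^v$, the \emph{Frank-Kamenetskii} rate of ignition theory.
\end{itemize}
If $a=b$, the sum $u+v$ solves the heat equation and remains bounded. For $a\neq b$ the problem of global existence is usually attributed to R.~H.~Martin. One asks \emph{a}) whether $v$ can become infinite in finite time and, if so, \emph{b}) which growth of $F$ rules this out.

When $a>b$ and $\Omega=\R^N$, Martin and Pierre \cite{mp} bounded $v$ for every $F$ by comparing the two heat kernels. When $a<b$ the known results restrict the growth of $F$. Small powers were treated by Alikakos \cite{al}, all powers by Masuda \cite{ma} and by Hollis, Martin and Pierre \cite{hmp}, and subexponential rates by Haraux and Youkana \cite{hy}. Barabanova \cite{ba} reached exponential rates in bounded domains, for small $u_0$. Herrero, Lacey and Vel\'azquez \cite{hlv} proved global existence in $\R^N$, for all bounded data, in a class containing $ue^v$. For more recent work we refer to \cite{lrr,lyap}. To our knowledge, no result covers $F=u\exp(v^\beta)$ with $\beta>1$ and general data. This question is discussed in the survey \cite{pi}, and its fractional version is explored numerically in \cite{dlb}.

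In the opposite direction, singularities are known to form when the reaction has no sign \cite{ps}, or when the two densities obey different boundary conditions \cite{bl}. For \eqref{eq:sys} itself, a linear example in \cite{hlv} suggests that some $F(u,v)$ might produce a singularity. We know of no such $F$ in the literature.

We answer both questions in the scale of growth conditions
\begin{equation}\label{eq:growth}
\text{for every $R$ there is $K$ such that }F(u,v)\leq K\exp(Kv^\beta)\text{ for }u\leq R,
\end{equation}
where $\beta>0$. From now on $0<a<b$, and
\[
\beta_*:=\frac{b}{b-a}>1.
\]

\begin{theorem}\label{thm:global}
Let $\Omega=\R^N$, and let \eqref{eq:growth} hold with
\begin{equation}\label{eq:range}
\beta<\beta_*,\qquad\text{or}\qquad \beta=\beta_*\ \text{ and }\ \frac ba\leq1+\frac2N.
\end{equation}
Then every solution of \eqref{eq:sys} is global.
\end{theorem}

\begin{theorem}\label{thm:sing}
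Suppose that \eqref{eq:range} fails, and let $\Omega$ be $\R^N$ or a ball. There exist a $C^\infty$ function $F$ with
\[
0\leq F(u,v)\leq u\exp(v^\beta),
\]
and smooth, positive, bounded initial data, for which $T<\infty$.
\end{theorem}

Below the critical exponent, the boundary causes no loss.

\begin{theorem}\label{thm:bdd}
Let $\Omega$ be a smooth bounded domain, and let \eqref{eq:growth} hold with $\beta<\beta_*$. Then every solution of \eqref{eq:sys} is global and bounded in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
In particular, the rate $ue^v$ gives bounded solutions in every smooth bounded domain, with no smallness assumption. The rate $u\exp(v^2)$ gives global solutions whenever $b<2a$, and also for $b=2a$ in $\R$ and $\R^2$.
\end{remark}

\begin{remark}
The function $F$ in Theorem \ref{thm:sing} is built together with the solution, and it is not of the form $uf(v)$. We do not decide whether the particular rate $u\exp(v^\beta)$ produces singularities above the threshold. In bounded domains we also leave open the case $\beta=\beta_*$, $b/a\leq1+2/N$.
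\end{remark}

The strategy has a parallel in the work of Verzini and Zilio \cite{vz} on strong Lotka--Volterra competition. There the same interaction enters all the equations. Hence a suitable linear combination of the densities either does not contain it, or contains it with a favourable sign, and this information survives a blow-up however large the interaction is. In \eqref{eq:sys} the plain sum $u+v$, on which the duality method of \cite{hmp} also rests, allows $v$ to gain a constant at each dyadic scale. This corresponds to $\beta=1$. We go further by taking a combination whose coefficients depend on the blow-up variable (Lemma \ref{lem:comb}). It shows that each gain of heat costs some fuel, and the fuel is finite. The solution in Theorem \ref{thm:sing} is a collapsing spherical flame which makes this exchange at the best possible rate.

\section{Preliminary results}

Throughout Sections 2--4, $(u,v)$ is a maximal solution and
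\[
\mu:=F(u,v),\qquad \bar m:=\|u_0\|_\infty+\|v_0\|_\infty.
\]
The constants in the next two lemmas depend only on $N,a,b,\bar m$.

\begin{lemma}\label{lem:grad}
Let $\Omega=\R^N$. Then $\|\nabla e^{b\tau\Delta}v(t)\|_\infty\leq C\tau^{-1/2}$ for all $\tau>0$ and $t<T$.
\end{lemma}
\begin{proof}
Adding the equations gives $(\partial_t-b\Delta)(u+v)=(a-b)\Delta u$. Therefore
\[
e^{b\tau\Delta}v(t)=e^{b(\tau+t)\Delta}(u_0+v_0)-e^{b\tau\Delta}u(t)+(a-b)\int_0^t\Delta e^{b(\tau+t-t')\Delta}u(t')\de{t'}.
\]
The gradient of the integrand is bounded by $C(\tau+t-t')^{-3/2}$, and those of the other two terms by $C\tau^{-1/2}$.
\end{proof}

The following estimate localizes the Lyapunov functionals of \cite{hy,ba}.

\begin{lemma}\label{lem:exp}
Let $\Omega=\R^N$. There are $\eps_0,C>0$ with the following property. If $0<t_1<t_2<T$, $t_2-t_1\leq R^2$ and $w(t):=v(t)-e^{b(t-t_1)\Delta}v(t_1)$, then for every $x_0$
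\[
\int_{t_1}^{t_2}\!\!\int_{\R^N}e^{\eps_0w}\mu\,e^{-|x-x_0|/R}\de x\de t\leq CR^N.
\]
\end{lemma}
\begin{proof}
Let $\phi(u)=B+u+u^2$, where $8abB>(a+b)^2(1+2\bar m)^2$, and let $\eps_0=1/(2\phi(\bar m))$. Put $X=\nabla u$, $Y=\eps_0\nabla w$ and $E=\phi(u)e^{\eps_0w}$. Since $\partial_tw-b\Delta w=\mu$,
\begin{multline*}
\partial_tE=\operatorname{div}\left[e^{\eps_0w}(a\phi'X+b\phi Y)\right]-e^{\eps_0w}(\phi'-\eps_0\phi)\mu\\
-e^{\eps_0w}\left[2a|X|^2+(a+b)\phi'X\cdot Y+b\phi|Y|^2\right].
\end{multline*}
The last bracket is at least $c(|X|^2+|Y|^2)$, and $\phi'-\eps_0\phi\geq1/2$. We integrate against $\rho=e^{-|x-x_0|/R}$, which satisfies $|\nabla\rho|\leq\rho/R$. Young's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\int\rho E+\frac12\int\rho e^{\eps_0w}\mu\leq\frac{C}{R^2}\int\rho E.
\]
As $w(t_1)=0$, we conclude by Gronwall's lemma.
\end{proof}

For a smooth bounded domain, let $p(t,x,y)$ be the Neumann kernel of $e^{t\Delta}$. We use the following known bounds, valid for $0<t\leq2b$ and every $\eps\in(0,1)$:
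\begin{equation}\label{eq:gauss}
ct^{-N/2}e^{-C|x-y|^2/t}\leq p(t,x,y)\leq C_\eps t^{-N/2}e^{-(1-\eps)|x-y|^2/4t}.
\end{equation}
See \cite[Section 3.2]{da} for the upper bound and \cite{ck,gs} for the lower one. For nearby points the lower bound can be sharpened.

\begin{lemma}\label{lem:kernel}
For every $\eps>0$ there are $r_0,c_\eps>0$ such that
\[
p(t,x,y)\geq c_\eps t^{-N/2}e^{-(1+\eps)|x-y|^2/4t}\qquad\text{if }|x-y|\leq r_0,\ 0<t\leq2b.
\]
\end{lemma}
\begin{proof}
Let $r=|x-y|$ and $\delta\in(0,1/4)$. If $\delta r\leq\sqrt t$, then \eqref{eq:gauss} suffices, so we suppose $\sqrt t<\delta r$.

Since $\partial\Omega$ is smooth, for $r\leq r_0(\delta)$ a translation of length at most $3\delta r$ takes $[x,y]$ to a segment $[x',y']$ at distance at least $2\delta r$ from $\R^N\setminus\Omega$. Let $z\in B_{\sqrt t}(x')$ and $z'\in B_{\sqrt t}(y')$. The $\sqrt t$-neighbourhood of $[z,z']$ lies in $\Omega$. A Brownian bridge from $z$ to $z'$ of duration at most $t$ stays in it with probability at least $c(N)$. As $p$ dominates the Dirichlet kernel,
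\[
p((1-2\delta)t,z,z')\geq ct^{-N/2}\exp\left(-\frac{(1+2\delta)^2r^2}{4(1-2\delta)t}\right).
\]
By \eqref{eq:gauss}, both $p(\delta t,x,z)$ and $p(\delta t,z',y)$ are at least $ct^{-N/2}e^{-16C\delta r^2/t}$. We multiply the three bounds, integrate in $z$ and $z'$, and take $\delta$ small.
\end{proof}

\section{The blow-up argument}

This section contains the proof of Theorem \ref{thm:global}. We assume its hypotheses and suppose, for a contradiction, that $T<\infty$. Increasing $\beta$ if necessary, we have $\sigma:=1/\beta<1$. We fix $K$ as in \eqref{eq:growth}, with $R=\bar m$.

Given $x_0\in\R^N$ and $t_0\in[T/2,T)$, we use the similarity variables of \cite{gk}:
\[
(U,V,m)(y,s):=(u,v,e^{-s}\mu)\left(x_0+e^{-s/2}y,\,t_0-e^{-s}\right),\qquad s\geq s_0:=\log(4/T).
\]
With $\cL_d:=d\Delta-\frac12y\cdot\nabla$, the system becomes
\[
U_s=\cL_aU-m,\qquad V_s=\cL_bV+m.
\]
The Gaussian $\gamma_d(y):=(4\pi d)^{-N/2}e^{-|y|^2/4d}$ satisfies $\cL_d^*\gamma_d=0$. Hence the averages
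\[
A(s):=\int V\gamma_b\de y,\qquad D(s):=\int U\gamma_a\de y
\]
satisfy
\[
A'=\int m\gamma_b\geq0,\qquad D'=-\int m\gamma_a\leq0,\qquad 0\leq D\leq\bar m,\qquad \lim_{s\to\infty}A(s)=v(x_0,t_0).
\]
No constant below depends on $(x_0,t_0)$. We first compare the growth of $A$ with the decay of $D$.

\begin{lemma}\label{lem:comb}
Let $q:=b/a-1$. For $\xi\geq2$, $s\geq s_0$ and $s'\geq s+1$,
\[
A(s')-A(s)\leq e^{q\xi^2/4b}\left(D(s)-D(s')\right)+C(s'-s)\,\xi^Ne^{-\xi^2/4b}.
\]
\end{lemma}
\begin{proof}
Let $0\leq\eta\leq1$ be smooth, with $\eta=0$ for $|y|\leq\xi-1/\xi$, $\eta=1$ for $|y|\geq\xi$, $|\nabla\eta|\leq C\xi$ and $|\Delta\eta|\leq C\xi^2$. Put $\zeta=\eta\gamma_b$ and $\lambda=e^{q\xi^2/4b}$. Then
\begin{equation}\label{eq:tail}
\int\left(\zeta+|\cL_a^*\zeta|\right)\leq C\int_{|y|\geq\xi-1/\xi}|y|^2\gamma_b\leq C\xi^Ne^{-\xi^2/4b}.
\end{equation}
Moreover $\gamma_b\leq\lambda\gamma_a$ for $|y|\leq\xi$, so that $\gamma_b\leq\lambda\gamma_a+\zeta$ everywhere. Thus the interaction has a sign in the following combination of the two equations:
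\[
\frac{\mathrm d}{\mathrm ds}\int\left[\gamma_bV+(\lambda\gamma_a+\zeta)U\right]=\int U\cL_a^*\zeta+\int m\,(\gamma_b-\lambda\gamma_a-\zeta)\leq\int U\cL_a^*\zeta.
\]
We integrate over $(s,s')$, and use \eqref{eq:tail} and $0\leq U\leq\bar m$.
\end{proof}

Since $D$ is bounded, $A$ must be comparatively small at some scale. This is where \eqref{eq:range} enters.

\begin{lemma}\label{lem:scale}
For every $\delta>0$ and $S>0$ there is $S'$, independent of $(x_0,t_0)$, such that $A(s)\leq\delta s^\sigma$ for some $s\in[S,S']$.
\end{lemma}
\begin{proof}
Put $\alpha_j=2^{-\sigma j}A(2^j)$ and $\ell_j=D(2^j)-D(2^{j+1})\geq0$, so that $\sum\ell_j\leq\bar m$. Given $\eps\in(0,1)$, define $\xi_j$ by
\[
e^{\xi_j^2/4b}=\eps^{-1}2^{(1-\sigma)j}j^{N/2}.
\]
For $j\geq j_0(\eps)$ we have $4\leq\xi_j^2\leq Cj$, with $C$ independent of $\eps$. Lemma \ref{lem:comb} then gives
\[
2^\sigma\alpha_{j+1}\leq\alpha_j+C\eps+\eps^{-q}\,2^{(q(1-\sigma)-\sigma)j}j^{Nq/2}\,\ell_j.
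\]
Now $q(1-\sigma)-\sigma=\frac ba\left(\frac1{\beta_*}-\frac1\beta\right)$. By \eqref{eq:range}, either this number is negative, or it vanishes and $Nq/2\leq1$. In both cases we can enlarge $j_0$ so that $2^{j_0}\geq\max(S,s_0)$ and
\[
2^\sigma\alpha_{j+1}\leq\alpha_j+C\eps+\eps^{-q}j\ell_j\qquad\text{for }j\geq j_0.
\]
Dividing by $j$ and summing, we find
\[
(2^\sigma-1)\sum_{j=j_0+1}^J\frac{\alpha_j}{j}\leq\alpha_{j_0}+\eps^{-q}\bar m+C\eps\sum_{j=j_0}^J\frac1j.
\]
Here $\alpha_{j_0}$ is at most the supremum of $v$ over $t\leq T-\exp(-2^{j_0})$, which does not depend on $(x_0,t_0)$. The harmonic series diverges. Hence, for some $J$ independent of $(x_0,t_0)$,
\[
\min_{j_0<j\leq J}\alpha_j\leq\frac{2C\eps}{2^\sigma-1}.
\]
It remains to take $\eps$ small and $S'=2^J$.
\end{proof}

Next we show that $A$ essentially stops growing after such a scale.

\begin{lemma}\label{lem:stop}
There are $\delta,S>0$ such that, if $A(s_*)\leq\delta s_*^\sigma$ for some $s_*\geq S$, then $v(x_0,t_0)\leq A(s_*)+1$.
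\end{lemma}
\begin{proof}
Let $s\geq s_0+1$ and $t_1=t_0-e^{1-s}$. Write $v=h+w$, where $h(t)=e^{b(t-t_1)\Delta}v(t_1)$, and denote by $H,W$ these functions in similarity variables.

For $s'\in[s,s+1]$, Lemma \ref{lem:grad} gives $|\nabla H(\cdot,s')|\leq C$. The semigroup property gives $\int H(\cdot,s')\gamma_b=A(s-1)\leq A(s)$. Consequently
\[
V(y,s')\leq A(s)+C(1+|y|)+W(y,s').
\]
We apply Lemma \ref{lem:exp} with $R^2=e^{1-s}$. Since $\gamma_be^{\eps_0C|y|}\leq C'e^{-|y|}$, we obtain
\begin{equation}\label{eq:jn}
\int_s^{s+1}\!\!\int e^{\eps_0(V-A(s))}\,m\gamma_b\de y\de{s'}\leq C.
\end{equation}

Choose $\delta$ with $K(3\delta)^\beta\leq1/2$, and suppose that $A(s)\leq2\delta s^\sigma$. Where $V\leq3\delta s^\sigma$, condition \eqref{eq:growth} gives $m\leq Ke^{-s/2}$. Elsewhere $V-A(s)\geq\delta s^\sigma$, and we use \eqref{eq:jn}. Thus
\[
A(s+1)-A(s)\leq Ke^{-s/2}+Ce^{-\eps_0\delta s^\sigma}.
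\]
Take $S\geq s_0+1$ so large that $\delta S^\sigma\geq1$ and that the right hand side, summed over $s=S,S+1,\dots$, is at most $1$. By induction,
\[
A(s_*+n)\leq A(s_*)+1\leq2\delta(s_*+n)^\sigma\qquad\text{for every }n\geq0.
\]
We conclude by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\delta,S$ from Lemma \ref{lem:stop}, and then $S'$ from Lemma \ref{lem:scale}. We obtain $v\leq\delta(S')^\sigma+1$ in $\R^N\times[T/2,T)$, which contradicts $T<\infty$.
\end{proof}

\section{Uniform bounds in bounded domains}

For $\beta<\beta_*$ the comparison in Lemma \ref{lem:comb} can be made directly on the heat kernels, because a small loss in their exponents is harmless.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Fix $\eps\in(0,1/2)$ so small that the numbers $a'=(1+\eps)/4a$ and $b'=(1-2\eps)/4b$ satisfy
\[
\beta\,(1-b'/a')<1.
\]
Let $T'<T$, and let $M$ be the supremum of $v$ in $\Omega\times(0,T')$. By \eqref{eq:growth}, $\mu\leq4^n$ in this set for an integer $n$ with $2\leq n\leq C(1+M^\beta)$. No constant will depend on $T'$.

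Fix $x_0\in\Omega$ and $t_0<T'$. Set $\tilde\mu(x,\tau)=\mu(x,t_0-\tau)$ for $0<\tau<\min(1,t_0)$, and $\tilde\mu=0$ otherwise. The quantity $\int_\Omega(u+v)$ is conserved, so Duhamel's formula from time $(t_0-1)^+$ gives
\begin{equation}\label{eq:duh}
v(x_0,t_0)\leq C+\iint p(b\tau,x_0,x)\,\tilde\mu\de x\de\tau.
\end{equation}
The same formula for $u\geq0$, followed by $e^{ah\Delta}$, gives
\begin{equation}\label{eq:fuel}
\iint p(a(\tau+h),x_0,x)\,\tilde\mu\de x\de\tau\leq\bar m\qquad\text{for every }h\geq0.
\end{equation}
Also $\iint\tilde\mu\leq\bar m|\Omega|$. We use this bound for $R\geq1$, and \eqref{eq:gauss} and \eqref{eq:fuel} with $h=R^2$ for $R<1$. It follows that
\begin{equation}\label{eq:carl}
\int_0^{R^2}\!\!\int_{\Omega\cap B_R(x_0)}\tilde\mu\leq CR^N\qquad\text{for every }R>0.
\end{equation}

Define $\xi>0$ by $e^{a'\xi^2}=n$, and take $r_0$ from Lemma \ref{lem:kernel}. We split the integral in \eqref{eq:duh} into four parts.
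\begin{itemize}
\item The region $\tau\leq4^{-n}$ contributes at most $1$.
\item For $|x-x_0|\geq r_0$ the kernel is bounded, and the contribution is at most $C$.
\item For $|x-x_0|\leq\min(r_0,\xi\sqrt\tau)$, Lemma \ref{lem:kernel} and \eqref{eq:gauss} give
\[
p(b\tau,x_0,x)\leq Ce^{(a'-b')\xi^2}p(a\tau,x_0,x).
\]
By \eqref{eq:fuel} the contribution is at most $Cn^{1-b'/a'}$.
\item In the remaining region $|x-x_0|\geq\xi\sqrt\tau$, so that
\[
p(b\tau,x_0,x)\leq Ce^{-b'\xi^2}\tau^{-N/2}e^{-\eps|x-x_0|^2/4b\tau}.
\]
By \eqref{eq:carl} with $R=i2^{-j}$, each of the $n$ slabs $4^{-j-1}<\tau\leq4^{-j}$ contributes at most $Ce^{-b'\xi^2}\sum_{i\geq1}i^Ne^{-\eps(i-1)^2/4b}$. The total is again at most $Cn^{1-b'/a'}$.
\end{itemize}
Hence $M\leq C(1+M^\beta)^{1-b'/a'}$, which bounds $M$ independently of $T'$.
\end{proof}

\section{Singular profiles beyond the threshold}

We turn to Theorem \ref{thm:sing}. We first construct $u$ and $v$, and then show that their interaction is a smooth function of $(u,v)$. The singularity is placed at $(x,t)=(0,0)$, and $\Omega$ is $\R^N$ or a ball centred at the origin. For $t<0$ we write
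\[
s=-\log|t|,\qquad y=x/\sqrt{|t|},\qquad r=|y|,
\]
and capital letters denote functions in these variables. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

Let $\theta=a/b$, fix $\theta'\in(\theta,1)$ and $\kappa>1$, and put
\[
\nu:=\frac N2(1-\theta)-\kappa\theta.
\]
When $b/a>1+2/N$ we take $\kappa$ so close to $1$ that $\nu>0$. Let $\omega\geq0$ be smooth on $\R$, with $\omega(s)=0$ for $s\leq2$ and $\omega(s)=s^{-1}(\log s)^{-\kappa}$ for $s\geq3$. As $\omega$ is integrable, we can define
\[
\psi(x,t):=\int_{\R^N}\left(e^{\lambda\cdot x+a|\lambda|^2t}-1\right)\omega(2\log|\lambda|)\,\frac{\mathrm d\lambda}{|\lambda|^N},\qquad t<0.
\]
Such mixtures of exponentials were used by Robbins and Siegmund \cite{rs} to produce boundaries of iterated logarithm type, like those in Petrovskii's test \cite{pe}. The function $\psi$ is smooth and bounded below, and it solves $\partial_t\psi=a\Delta\psi$. It is radial and convex in $x$, with $\psi(0,t)<0$. We call $\{1/2<\psi<3\}$ the \emph{layer}.

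\begin{lemma}\label{lem:psi}
For large $s$, the function $\Psi(\cdot,s)$ takes every positive value, and in the layer
\begin{gather}
r^2\asymp\log s,\qquad e^{r^2/4a}\asymp s(\log s)^{\kappa+N/2},\label{eq:pos}\\
\frac1{2r}\leq\Psi_r\leq Cr,\qquad|\Psi_s|+|\Psi_{rs}|\leq\frac{s^{-\theta'}}{\log s}.\label{eq:der}
\end{gather}
\end{lemma}
\begin{proof}
The substitution $z=\sqrt{|t|}\,\lambda$ gives $\Psi=I+J_0-c_N\int_s^\infty\omega$, where
\begin{align*}
I&=\int_{|z|<1}\left(e^{z\cdot y-a|z|^2}-1\right)\omega(s+2\log|z|)\,|z|^{-N}\de z,\\
J_n&=e^{r^2/4a}\int_{|z|>1}e^{-a|z-y/2a|^2}\,\omega(s+2\log|z|)\,|z|^{n-N}\de z.
\end{align*}
Consider the range $2a\log s\leq r^2\leq8a\log s$.

The bracket in $I$ and its gradient in $y$ are at most $C|z|e^{2r}$ in modulus. The function $\omega+|\omega'|$ is bounded, and its value at $s+2\log|z|$ is $O(1/s)$ when $|z|>e^{-s/4}$. Hence
\[
|I|+|I_r|+|I_s|+|I_{rs}|\leq Ce^{2r}/s=s^{-1+o(1)}.
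\]

For $|z|>1$ we have $\omega(s+2\log|z|)\leq\omega(s)$, and the two sides are comparable on the unit ball centred at $y/2a$. Thus $J_n\asymp\omega(s)r^{n-N}e^{r^2/4a}$ for $n=0,1$. Since $|\omega'|\leq C\omega/s$ on $[s,\infty)$, we also have
\[
|\nabla J_0|\leq J_1,\qquad|\partial_sJ_0|\leq CJ_0/s,\qquad|\partial_s\nabla J_0|\leq CJ_1/s.
\]

As $s\to\infty$, it follows that $\Psi\to0$ at the lower end of the range and $\Psi\to\infty$ at the upper end. Since $\Psi$ is nondecreasing in $r$, the layer lies within the range. There $J_0\asymp1$ and $J_1\asymp r$, which gives \eqref{eq:pos} and the upper bounds in \eqref{eq:der}. By convexity, $r\Psi_r\geq\Psi-\Psi(0,s)\geq1/2$ in the layer, and $\Psi\to\infty$ as $r\to\infty$.
\end{proof}

Let $\chi$ be smooth on $\R$, with $\chi=0$ on $[2,\infty)$, $\chi''>0$ on $(1,2)$ and $\chi''=0$ elsewhere. Then $\chi\geq0$, $\chi'<0$ on $(-\infty,2)$, and
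\[
(\partial_t-a\Delta)\chi(\psi)=-\mu_0,\qquad\text{where }\mu_0:=a\chi''(\psi)|\nabla\psi|^2\geq0.
\]
Fix $\bar t=-e^{-\bar s}\in(-1,0)$ so close to $0$ that, for $t\geq\bar t$, Lemma \ref{lem:psi} applies and $\chi(\psi)$ is supported in a fixed compact subset of $\Omega$. Let $w\geq0$ solve
\[
\partial_tw-b\Delta w=\mu_0\quad\text{in }\Omega\times(\bar t,0),\qquad w(\cdot,\bar t)=0,
\]
with Neumann conditions if $\Omega$ is a ball. The function $w$ is smooth and radial, and it is bounded on compact time intervals.

\begin{lemma}\label{lem:w}
For large $s$, in the layer,
\begin{gather}
W\asymp s^{1-\theta}(\log s)^\nu,\label{eq:w1}\\
\Psi_rW_s-\Psi_sW_r\geq s^{-\theta'},\label{eq:w2}\\
W_r<Cr|\chi'(\Psi)|.\label{eq:w3}
\end{gather}
\end{lemma}
\begin{proof}
Put $m=|t|\mu_0=a\chi''(\Psi)\Psi_r^2$ and $g(s)=\int m\gamma_b\de y$. We assume $\Omega=\R^N$ until the last step.

\emph{Step 1: the size of $g$.} By \eqref{eq:pos}, $r^2$ varies by a bounded amount across the layer, whose width is therefore at most $C/r$. The integral $\int\sqrt{\chi''(\Psi)}\,\Psi_r\de r$ is a positive constant, so the Cauchy--Schwarz inequality gives $\int m\de r\geq c\sqrt{\log s}$. The reverse bound follows from $\Psi_r\leq Cr$. Using \eqref{eq:pos} again,
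\[
g(s)\asymp(\log s)^{N/2}\left[s(\log s)^{\kappa+N/2}\right]^{-\theta}=s^{-\theta}(\log s)^\nu.
\]

\emph{Step 2: proof of \eqref{eq:w1} and \eqref{eq:w2}.} By \eqref{eq:der}, $\|m\|_\infty\leq C\log s$ and $\|m_s\|_\infty\leq Cs^{-\theta'}$. We have
\begin{align*}
W(s)&=\int_0^{s-\bar s}e^{\tau\cL_b}m(s-\tau)\de\tau,\\
W_s(s)&=e^{(s-\bar s)\cL_b}m(\bar s)+\int_0^{s-\bar s}e^{\tau\cL_b}m_s(s-\tau)\de\tau.
\end{align*}
In these variables the gradient estimate for the heat equation reads
\[
\|\nabla e^{\tau\cL_b}\varphi\|_\infty\leq C(e^\tau-1)^{-1/2}\|\varphi\|_\infty.
\]
Thus $|\nabla W|\leq C\log s$ and $|\nabla W_s|\leq Cs^{-\theta'}$ for large $s$. The $\gamma_b$-averages of $W$ and $W_s$ are $\int_{\bar s}^sg$ and $g(s)$. Therefore, for every $r\geq0$,
\begin{equation}\label{eq:osc}
\Big|W-\int_{\bar s}^sg\Big|\leq C(1+r)\log s,\qquad|W_s-g|\leq C(1+r)s^{-\theta'}.
\end{equation}
This proves \eqref{eq:w1}. Together with \eqref{eq:der}, it also shows that the left hand side of \eqref{eq:w2} is at least $cg/r-Cs^{-\theta'}$. Since $\theta<\theta'$, we obtain \eqref{eq:w2}.

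\emph{Step 3: proof of \eqref{eq:w3}.} Let $\Gamma(\rho)=\rho^{N-1}e^{-\rho^2/4b}$. The equation for $W$ is $b(\Gamma W_r)_r=\Gamma(W_s-m)$, whence
\[
b\,\Gamma(r)W_r=\int_r^\infty m\Gamma\de\rho-\int_r^\infty W_s\Gamma\de\rho.
\]
For $r$ in the layer, $\Gamma$ is decreasing on $[r,\infty)$. The first integral is then at most
\[
Cr\,\Gamma(r)\int_r^\infty\chi''(\Psi)\Psi_r\de\rho=Cr\,\Gamma(r)\,|\chi'(\Psi(r,s))|.
\]
By \eqref{eq:osc}, the second one is at least $\Gamma(r)(cg/r-Cs^{-\theta'})$. Hence $W_r\leq Cr|\chi'(\Psi)|-cg/r$.

\emph{Step 4: the ball.} The function $\mu_0$ has finite integral, equal to $\int\chi(\psi(x,\bar t))\de x$, and it is supported away from $\partial\Omega$. So the whole space solution has bounded normal derivative on $\partial\Omega\times(\bar t,0)$. It follows that the Neumann solution differs from it by a bounded caloric function $h$. By interior estimates, $|H_r|+|H_s|\leq Cre^{-s/2}$ in the layer. This is absorbed by the terms $cg/r$ above.
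\end{proof}

We now define
\begin{equation}\label{eq:sol}
u:=\chi(\psi)+2-t,\qquad v:=w+1+t,
\end{equation}
so that $u\geq2$ is bounded, $v>0$, and
\begin{equation}\label{eq:solsys}
\partial_tu-a\Delta u=-(1+\mu_0),\qquad\partial_tv-b\Delta v=1+\mu_0.
\end{equation}
The terms $\mp t$ keep $u$ from being constant behind the flame, which is needed for $F$ to be smooth. We regard $\Phi:=(u,v)$ as a function of $(|x|,t)$.

\begin{lemma}\label{lem:inj}
Let $t_1<0$ be close enough to $0$, and let $\cZ$ be the part of the layer where $t>t_1$. Then $\Phi$ is a diffeomorphism of $\cZ$ onto an open subset of $\R^2$. Moreover, there is $t_2\in(t_1,0)$ such that no point outside $\cZ$ with $t\geq t_2$ is mapped into $\Phi(\cZ\cap\{1<\psi<2\})$.
\end{lemma}
\begin{proof}
By \eqref{eq:w2} and \eqref{eq:w3}, in $\cZ$ we have
\begin{align*}
U_rV_s-U_sV_r&=\chi'(\Psi)\left(\Psi_rW_s-\Psi_sW_r+e^{-s}\Psi_r\right)+e^{-s}W_r\\
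&<-|\chi'(\Psi)|\left(s^{-\theta'}-Cre^{-s}\right)\leq0.
\end{align*}
So $\Phi$ is a local diffeomorphism there. By \eqref{eq:der}, we can use $(\psi,t)\in(1/2,3)\times(t_1,0)$ as coordinates on $\cZ$. A level set $\{u=c\}$ is then the graph $t=\chi(\psi)+2-c$ over an interval of values of $\psi$, because $\chi$ is monotone. The derivative of $v$ along this graph never vanishes. Hence $\Phi$ is injective on $\cZ$.

We come to the second assertion. If $\psi\leq1/2$, then $u\geq\chi(1/2)+2$, while $u\leq\chi(1)+2+|t_1|$ on $\cZ\cap\{\psi>1\}$. This settles such points once $|t_1|<\chi(1/2)-\chi(1)$.

It remains to consider points with $\psi\geq3$. Let $\Theta(t)$ be the value of $w$ on the sphere $\{\psi(\cdot,t)=2\}$. By \eqref{eq:w2} and \eqref{eq:w1}, $\Theta$ increases to $+\infty$ on $[t_1,0)$. Choose $t_2$ with $\Theta(t_2)>\sup w(\cdot,t_1)$. Since $w$ is caloric in $\{\psi>2\}$, the maximum principle gives $w(x,t)\leq\Theta(t)$ there for $t\geq t_2$. At such a point, therefore,
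\[
u=2-t,\qquad v\leq\Theta(t)+1+t.
\]
The level curve of $u$ in $\cZ$ with the same value passes through the point with coordinates $(2,t)$, where $v=\Theta(t)+1+t$. At that point $\chi'=0$, so \eqref{eq:w3} shows that $v$ is decreasing in $\psi$ along the curve. Hence $v>\Theta(t)+1+t$ on the part of the curve where $\psi<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
In the layer, \eqref{eq:w1} gives $v^\beta\geq cs^{\beta/\beta_*}(\log s)^{\nu\beta}$. Since \eqref{eq:range} fails, either $\beta>\beta_*$, or $\beta=\beta_*$ and $\nu>0$. In both cases $v^\beta/s\to\infty$, while $\mu_0\leq Ce^s\log s$. We may therefore fix $t_1$ in Lemma \ref{lem:inj} so that
\[
\mu_0\leq\exp(v^\beta)\qquad\text{in }\cZ.
\]

Let $\eta:(t_1,0)\to[0,1]$ be smooth, with $\eta=0$ near $t_1$ and $\eta=1$ on $[t_2,0)$. Define
\[
F_0:=(\eta\mu_0)\circ(\Phi|_{\cZ})^{-1}\quad\text{in }\Phi(\cZ),\qquad F_0:=0\quad\text{elsewhere}.
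\]
The function $F_0$ vanishes outside $\Phi(\{1\leq\psi\leq2,\ t\in\operatorname{supp}\eta\})$. This set lies in the open set $\Phi(\cZ)$. It is closed in $\R^2$, because $v\to\infty$ uniformly in the layer as $t\to0$. Hence $F_0\in C^\infty(\R^2)$. Furthermore $0\leq F_0\leq\exp(v^\beta)$ for $v\geq0$, and $F_0=0$ for $u\leq2$. By Lemma \ref{lem:inj},
\[
F_0(u,v)=\mu_0\qquad\text{in }\Omega\times[t_2,0).
\]

Finally, choose a smooth $f$ on $[0,\infty)$ with $0\leq f(u)\leq\min(u,1)$ and $f=1$ on $[2,\infty)$, and set
\[
F(u,v):=f(u)+F_0(u,v).
\]
Then $0\leq F\leq u\exp(v^\beta)$. By \eqref{eq:solsys}, the pair \eqref{eq:sol} is the solution of \eqref{eq:sys} starting from its own smooth, positive, bounded values at time $t_2$. By \eqref{eq:w1}, $v$ is unbounded as $t\to0$.
\end{proof}

\begin{remark}
Estimate \eqref{eq:osc} also gives $v(0,t)\asymp s^{1-a/b}(\log s)^\nu$. The flame has radius of order $\sqrt{|t|\log\log(1/|t|)}$. It approaches the origin fast enough for the fuel there to survive, and slowly enough for the heat to accumulate. This relies on the Gaussian tails. If $-\Delta$ is replaced by a fractional Laplacian in $\R^N$, the heat kernels at times $at$ and $bt$ are comparable, and the argument of \cite{mp} bounds $v$ for every $F$.
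\end{remark}

\end{document}
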